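\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{small3}{Theorem in Order Three}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{A projective form of the Marcus--de Oliveira conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To two normal matrices $A$ and $B$ we attach a ternary form, one of
whose values is $\det(A-B)$. If a line separates the two spectra, this
form is a nonnegative combination of the forms of the commuting pairs
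with the same spectra. For a vertical line this gives, in every order,
the Marcus--de Oliveira inclusion for $\det(A-B)/\det\Re(A-B)$. For the
determinant itself it gives the inclusion up to a positive factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be normal $n\times n$ matrices with eigenvalues
$a_1,\dots,a_n$ and $b_1,\dots,b_n$. Write $A=A_1+iA_2$ and
$B=B_1+iB_2$ with $A_k$, $B_k$ Hermitian, and set
\[
  H:=A_1-B_1,\qquad K:=A_2-B_2,\qquad C:=A_1B_2-A_2B_1 .
\]
Consider the ternary form
\[
  P_{A,B}(\xi):=\det(\xi_1H+\xi_2K+\xi_3C),
\]
whose value at $(1,i,0)$ is $\det(A-B)$. For $\sigma\in S_n$ let
$P_\sigma$ be the form attached to the pair $\diag(a_j)$,
$\diag(b_{\sigma(j)})$. It is a product of $n$ linear forms, which
describe the lines joining $a_j$ to $b_{\sigma(j)}$ (see section
\ref{background}). Our main result is an analogue of Birkhoff's theorem
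for these forms.

\begin{theorem}\label{main}
If a line strictly separates the spectrum of $A$ from the spectrum of
$B$, then there are numbers $m_\sigma\geq0$ such that
\[
  P_{A,B}=\sum_{\sigma\in S_n}m_\sigma P_\sigma .
\]
\end{theorem}

Marcus \cite{marcus} and de Oliveira \cite{oliveira} conjectured that
for all normal $A$ and $B$ the number $\det(A-B)$ lies in the polygon
\[
  \Delta:=\conv\Bigl\{\prod_{j=1}^n(a_j-b_{\sigma(j)}):\ \sigma\in S_n\Bigr\}.
\]
Theorem \ref{main} solves the corresponding convex hull problem for
definite pencils. If $\Re a_j>\Re b_l$ for all $j,l$, then the inclusion
holds for $\det(A-B)/\det H$, and even for the whole characteristic
polynomial of $H^{-1}K$ (Corollary \ref{pencil}). Neither spectrum is
required to lie on a curve.

The conjecture was proved for Hermitian matrices by Fiedler
\cite{fiedler}, for $n\leq3$ by Bebiano, Merikoski and da Provid\^encia
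\cite{bmp}, and for two collinear spectra in \cite{bkp,drury-eh}. Drury
\cite{drury-counter} showed that for $n=4$ the weights cannot be chosen
to depend on the eigenvectors alone. The strongest earlier result that
we know is in the recent preprint \cite{circle}, which proves the
conjecture when one spectrum lies on a circle or a line. The same paper
shows by an example that its argument stops there. When one spectrum
lies on a line, our method gives a single probability vector that works
for all the coefficients of $P_{A,B}$ (Corollary \ref{line}). The
theorem of \cite{circle} follows by evaluating at one point.

We do not prove the conjecture itself, since in general we cannot show
that the $m_\sigma$ may be chosen with sum $1$. For arbitrary normal
matrices with $0\notin\partial\Delta$ we obtain that $\det(A-B)$ is a
positive multiple of a point of $\Delta$ (Corollary \ref{ray}). For
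spectra separated by a line the multiple is estimated in Corollary
\ref{factor}.

The proof uses the non-real points of the curve $P_{A,B}=0$. Each of
them gives a circle of complex reflections, and conjugating $B$ by these
moves the curve within a pencil of curves. The use of kernel vectors
along a determinantal curve comes from the theory of Liv\v{s}ic and
Vinnikov, see \cite{vinnikov,sv}. Acting by a rank one modification
built from such a vector is modelled on the dressing transformations of
Zakharov and Shabat \cite{zs}. No result of these papers is needed below.

\section{Background}\label{background}

We identify $\C$ with $\R^2$, and a normal matrix $A$ with the pair
$(A_1,A_2)$ of commuting Hermitian matrices. Thus the eigenvalues are
points of $\R^2\subset\C^2$. For $w=(w_1,w_2)\in\C^2$ set
\begin{align*}
  T(w)&:=(A_1-w_1)(B_2-w_2)-(A_2-w_2)(B_1-w_1)\\
      &\phantom{:}=C+w_1K-w_2H,\\
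  F_{A,B}(w)&:=\det T(w)=P_{A,B}(-w_2,w_1,1).
\end{align*}
Define $F_\sigma$ from $P_\sigma$ in the same way. Linear relations
among the forms $P$ are the same as linear relations among the
polynomials $F$. The homogeneous part of degree $n$ of $F_{A,B}$ is
$\det(w_1K-w_2H)$.

An invertible real affine map of the plane can be applied at the same
time to $(A_1,A_2)$, to $(B_1,B_2)$ and to $w$. This preserves normality
and the eigenvectors, and it multiplies $T$ by the determinant of the
linear part. We refer to it as a \emph{change of coordinates}.

Let $(e_j)$ and $(f_l)$ be orthonormal bases with $Ae_j=a_je_j$ and
$Bf_l=b_lf_l$, and let $U$ be the unitary matrix with entries
$u_{jl}=e_j^*f_l$. Put $\hat w:=(w_1,w_2,1)$ and denote by
$[\cdot,\cdot,\cdot]$ the determinant on $\C^3$. Then
$e_j^*T(w)f_l=[\hat a_j,\hat b_l,\hat w]\,u_{jl}$. Hence
\begin{equation}\label{hadamard}
  F_{A,B}(w)=
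  \frac{\det\bigl([\hat a_j,\hat b_l,\hat w]\,u_{jl}\bigr)}{\det U},
  \qquad
  F_\sigma(w)=\prod_{j=1}^n[\hat a_j,\hat b_{\sigma(j)},\hat w].
\end{equation}
In particular $F_{A,B}$ vanishes at all the points $a_j$ and $b_l$.

\begin{example}\label{ex}
(1) If $A$ and $B$ commute, then $F_{A,B}$ is one of the $F_\sigma$.
(2) For $n=2$ formula \eqref{hadamard} gives
$F_{A,B}=|u_{11}|^2F_{\mathrm{id}}+|u_{12}|^2F_{(12)}$.
(3) If $A$ is Hermitian, then $T(w_1,0)=(A-w_1)B_2$. So $F_{A,B}$ and
all the $F_\sigma$ have the same restriction to the real axis, namely
$\det(A-w_1)\det B_2$.
\end{example}

The proof of Theorem \ref{main} relies on Minkowski's theorem that a
compact convex set in a finite-dimensional real vector space is the
convex hull of its extreme points. The following case of the conjecture
enters only in Corollary \ref{ray}.

\begin{small3}
\textnormal{(See \cite{bmp}.)} If $A$ and $B$ are normal matrices of
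order $n\leq3$, then $\det(A-B)\in\Delta$.
\end{small3}

\section{Proof of Theorem \ref{main}}

After a change of coordinates the hypothesis of Theorem \ref{main} reads
\begin{equation}\label{sep}
  \Re a_j>\Re b_l\qquad\text{for all } j,l.
\end{equation}
We assume this in the three lemmas below. Then $H$ is positive definite,
and it remains so if $B$ is replaced by a unitary conjugate. Write
$F=F_{A,B}$. For $p\in\C^2$ consider the linear system
\begin{equation}\label{system}
  (A_k-p_k)x=(B_k-p_k)y,\qquad k=1,2,
\end{equation}
in the unknowns $x,y\in\C^n$. Its solutions are not affected by a change
of coordinates.

If $p\notin\R^2$, there are coordinates in which $p=(0,i)$. We call them
\emph{adapted} to $p$, and mark the matrices in these coordinates by a
prime. With $v:=x-y$ the system becomes
\begin{equation}\label{adapted}
  A_1'x=B_1'y,\qquad A_2'x-B_2'y=iv .
\end{equation}
The matrices $M_k:=A_k'-B_k'$ are obtained from $H$ and $K$ by an
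invertible real linear substitution, and $M_1$ is a nonzero multiple of
$(\Im p_1)K-(\Im p_2)H$.

\begin{lemma}\label{kernel}
If $p\notin\R^2$ and $F(p)=0$, then \eqref{system} has a nonzero
solution. Every nonzero solution satisfies $x\neq y$.
\end{lemma}
\begin{proof}
In adapted coordinates there is $y\neq0$ with
\[
  A_1'(B_2'-i)y=(A_2'-i)B_1'y .
\]
Set $x:=(A_2'-i)^{-1}(B_2'-i)y$. Since $A_1'$ commutes with $A_2'$, both
equations \eqref{adapted} hold. If a solution has $x=y$, then
$M_1x=M_2x=0$. So $Hx=0$ and $x=0$.
\end{proof}

\begin{lemma}\label{rotation}
Let $p\notin\R^2$ and let $(x,y)$ be a solution of \eqref{system} such
that $v=x-y$ is a unit vector. For $t\in\R$ set
\[
  R_t:=\exp(2it\,vv^*),\qquad F_t:=F_{A,\,R_tBR_t^{-1}} .
\]
Then there are a polynomial $G$ and constants $r\in\R$, $q\in\C$ such
that $F_t=\varphi(t)F+\psi(t)G$ for all $t$, where
\begin{align*}
  \varphi(t)&=(\cos t-r\sin t)\cos t+|q|^2\sin^2t,\\
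  \psi(t)&=(\cos t-r\sin t)\sin t .
\end{align*}
\end{lemma}
\begin{proof}
We work in adapted coordinates. By \eqref{adapted}
\begin{align*}
  v^*B_1'y&=x^*A_1'x-y^*B_1'y,\\
  (iv)^*B_1'y&=x^*A_2'A_1'x-y^*B_2'B_1'y .
\end{align*}
Both right hand sides are real, the second one by normality. Therefore
\begin{equation}\label{zero}
  v^*B_1'y=0 .
\end{equation}

Fix a \emph{real} point $w$ with $w_1\neq0$ and $F(w)\neq0$. Define
$\mathcal A,\mathcal B:\C^n\to\C^{2n}$ and $E:\C^2\to\C^{2n}$ by
\[
  \mathcal A=\begin{pmatrix}A_1'-w_1\\A_2'-w_2\end{pmatrix},\qquad
  \mathcal B=\begin{pmatrix}B_1'-w_1\\B_2'-w_2\end{pmatrix},\qquad
  E=\begin{pmatrix}v&0\\0&v\end{pmatrix}.
\]
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, acting
on $\C^2$ and blockwise on $\C^{2n}$. Then $JE=EJ$, $E^*E=1$ and
\[
  \mathcal A^*J\mathcal B=T(w),\qquad
  \mathcal A^*J\mathcal A=0,\qquad \mathcal B^*J\mathcal B=0 .
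\]
As $T(w)$ is invertible, $\mathcal A$ and $\mathcal B$ are injective. The
operator $\Pi:=\mathcal B\,T(w)^{-1}\mathcal A^*J$ satisfies
$\Pi\mathcal B=\mathcal B$ and $\Pi\mathcal A=0$. So the images of
$\mathcal A$ and $\mathcal B$ are complementary, and $\Pi$ is the
projection onto the second along the first. Both images are isotropic
for $J$, whence $J\Pi+\Pi^*J=J$. Thus the $2\times2$ matrix
$N:=E^*\Pi E$ satisfies
\begin{equation}\label{skew}
  JN+N^*J=J .
\end{equation}

Conjugating $B$ by $R_t$ replaces $T(w)$ by
\[
  \mathcal A^*J\bigl(1+(e^{2it}-1)EE^*\bigr)\mathcal B\,R_t^{-1}.
\]
Using the identity $\det(1+XY)=\det(1+YX)$ we get
\begin{equation}\label{ratio}
\begin{split}
  \frac{F_t(w)}{F(w)}&=e^{-2it}\det\bigl(1+(e^{2it}-1)N\bigr)\\
  &=\det\bigl(\cos t+i\sin t\,(2N-1)\bigr).
\end{split}
\end{equation}

Set $c:=p-w=(-w_1,\,i-w_2)$. Since $w_1\neq0$, the vectors $c$ and
$\bar c$ form a basis of $\C^2$. Equations \eqref{adapted} say that
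$Ec=\mathcal Ax-\mathcal By$, so $Nc=-E^*\mathcal By$. By \eqref{zero}
\[
  Nc=(v^*y)\,w-(0,\,v^*B_2'y)
    =-\frac{v^*y}{2}(c+\bar c)-\frac{v^*B_2'y}{2i}(c-\bar c).
\]
So the first column of $N$ in the basis $c,\bar c$ does not depend on
$w$. In this basis the Gram matrix of the sesquilinear form defined by
$J$ is a nonzero multiple of $\diag(1,-1)$. By \eqref{skew} the matrix of
$2N-1$ therefore has the shape
\[
  \begin{pmatrix}ir&\bar q\\ q&is(w)\end{pmatrix},
  \qquad r,\ s(w)\in\R,\quad q\in\C,
\]
where only $s(w)$ depends on $w$. Now \eqref{ratio} gives
\[
  F_t(w)=\varphi(t)F(w)-\psi(t)\,s(w)F(w).
\]
Differentiating at $t=0$ shows that $-s(w)F(w)$ is the value at $w$ of
the polynomial $G:=rF+\frac{d}{dt}F_t|_{t=0}$. The required identity
thus holds on a nonempty open subset of $\R^2$, hence everywhere.
\end{proof}

For a polynomial $Q$ in the original coordinates let $\nu(Q)$ be the
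coefficient of $(-w_2)^n$. Then $\nu$ is linear and $\nu(F)=\det H>0$.
Consider the compact set
\[
  \mathcal S:=\bigl\{F_{A,VBV^*}/\nu(F_{A,VBV^*}):\ V\in U(n)\bigr\}.
\]

\begin{lemma}\label{extreme}
Assume that $F/\nu(F)$ is an extreme point of $\conv\mathcal S$. If
$p\notin\R^2$ and $(x,y)$ solves \eqref{system}, then
\[
  \bigl((\Im p_1)K-(\Im p_2)H\bigr)\,H^{-1}(x-y)=0 .
\]
\end{lemma}
\begin{proof}
We may suppose that $v=x-y$ is a unit vector. By Lemma \ref{rotation}
\[
  \frac{F_t}{\nu(F_t)}=\frac{F}{\nu(F)}
  +\frac{\psi(t)}{\nu(F_t)}\Bigl(G-\frac{\nu(G)}{\nu(F)}F\Bigr).
\]
The left hand side lies in $\mathcal S$, and the real function
$\psi(t)/\nu(F_t)$ changes sign at $t=0$. By extremality $G$ is a
constant multiple of $F$. Hence $\frac{d}{dt}F_t|_{t=0}=\kappa F$ for
some constant $\kappa$.

We read off the part of degree $n$ of this equation in adapted
coordinates. For real $\tau$ set $M_\tau:=M_2+\tau M_1$ and
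$B_\tau:=B_2'+\tau B_1'$. The matrix $M_\tau$ is invertible for all but
finitely many $\tau$, and for such $\tau$
\[
  \kappa=\tr\bigl(-2i\,M_\tau^{-1}[vv^*,B_\tau]\bigr)
        =-4\Im\bigl(v^*M_\tau^{-1}B_\tau v\bigr).
\]
From \eqref{adapted} we have $M_\tau x=iv-B_\tau v$. Therefore
\[
  \kappa=-4\,v^*M_\tau^{-1}v+4\Im(v^*x),
\]
and $v^*M_\tau^{-1}v$ does not depend on $\tau$.

Choose a basis $z_1,\dots,z_n$ with $z_j^*Hz_l=\delta_{jl}$ that
diagonalizes the Hermitian form $K$. Then $M_1z_j=\alpha_jHz_j$ and
$M_2z_j=\beta_jHz_j$ with real $\alpha_j$, $\beta_j$, and
\[
  v^*M_\tau^{-1}v=\sum_{j=1}^n\frac{|z_j^*v|^2}{\beta_j+\tau\alpha_j}.
\]
Since $H$ is a real combination of $M_1$ and $M_2$, the points
$(\alpha_j,\beta_j)$ lie on a line missing the origin. So two terms with
the same pole have the same denominator, and they cannot cancel. As the
sum is constant, $z_j^*v=0$ whenever $\alpha_j\neq0$. It follows that
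$H^{-1}v=\sum_j(z_j^*v)z_j$ lies in the kernel of $M_1$.
\end{proof}

We can now prove Theorem \ref{main} under a weaker, projectively
invariant hypothesis. The statement in the introduction is the case
$\ell=1$.

\begin{theorem}\label{wedge}
Let $A$ and $B$ be normal. Assume that there are real affine functions
$\ell,\ell'$ on the plane whose product is positive on the spectrum of
$A$ and negative on the spectrum of $B$. Then
$P_{A,B}=\sum_\sigma m_\sigma P_\sigma$ with all $m_\sigma\geq0$.
\end{theorem}
\begin{proof}
Assume first that \eqref{sep} holds and that the spectra are generic in
the following sense: the $2n$ eigenvalues are distinct, and different
pairs of them span lines with different directions. We claim that every
extreme point of $\conv\mathcal S$ is one of the polynomials
$F_\sigma/\nu(F_\sigma)$. An extreme point belongs to $\mathcal S$, so
after conjugating $B$ we may suppose that it is $F/\nu(F)$.

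By Lemmas \ref{kernel} and \ref{extreme}, the nonzero binary form
$\det(w_1K-w_2H)$ vanishes at $\Im p$ for every zero $p\in\C^2$ of $F$.
So $\Im p$ is confined to finitely many real lines through the origin.
Let $Z$ be an irreducible component of the curve $F=0$. Then some nonzero
linear form with real coefficients takes only real values on a nonempty
open subset of the smooth locus of $Z$. By the open mapping theorem it is
constant on $Z$. Hence $Z$ is a line defined over $\R$.

The polynomial $F$ has degree $n$ and vanishes at the $2n$ eigenvalues,
no three of which are collinear. So the curve consists of $n$ distinct
simple lines, each line contains exactly two eigenvalues, and each
eigenvalue lies on exactly one line. In particular $dF\neq0$ at every
eigenvalue. The lines have distinct directions, so the zeros of
$\det(w_1K-w_2H)$ are simple. Thus, if $L$ is one of the lines and
$(d_1,d_2)$ is its direction, the space
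\[
  V_L:=H\bigl(\ker(d_1K-d_2H)\bigr)
\]
has dimension one. By Lemma \ref{extreme}, $x-y\in V_L$ for every
solution of \eqref{system} at a non-real point $p\in L$.

Take an eigenvalue lying on $L$ and translate it to the origin. Let
non-real points of $L$ tend to it, and choose solutions of
\eqref{system} of norm one. A subsequence converges to a pair
$(x,y)\neq0$ with
\[
  A_kx=B_ky\quad(k=1,2),\qquad x-y\in V_L .
\]
By normality these equations imply $T(0)y=0$ and $x^*T(0)=0$. We shall
use the following consequence of the formula $dF=\tr(\adj T\cdot dT)$:
if $e,f$ are nonzero vectors with
\[
  e^*T(0)=0,\qquad T(0)f=0,\qquad e^*Hf=e^*Kf=0,
\]
then $dF(0)=0$. Indeed $\adj T(0)$ is then a multiple of $fe^*$.

Suppose that the eigenvalue is $a_j$. Then $e_j^*A_k=0$. So
$e_j^*T(0)=0$ and $e_j^*(A_k-B_k)y=-e_j^*A_kx=0$. Since $dF(0)\neq0$, we
must have $y=0$. Then $Ax=0$ and $V_L=\C e_j$. Suppose instead that the
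eigenvalue is $b_l$. Then $B_kf_l=0$. So $T(0)f_l=0$ and
$x^*(A_k-B_k)f_l=y^*B_kf_l=0$. Hence $x=0$ and $V_L=\C f_l$.

It follows that $L$ contains one point $a_j$ and one point $b_l$, and
that $\C e_j=\C f_l$. So $A$ and $B$ commute, and the claim is proved. By
Minkowski's theorem
\begin{equation}\label{hull}
  \mathcal S\subset\conv\{F_\sigma/\nu(F_\sigma):\ \sigma\in S_n\}.
\end{equation}
Generic spectra are dense among those satisfying \eqref{sep}. For fixed
eigenvectors, all the normalized polynomials depend continuously on the
eigenvalues. Therefore \eqref{hull} holds whenever \eqref{sep} does, and
the theorem is proved in this case.

In the general case regard $\ell$ and $\ell'$ as linear forms on $\R^3$.
They are independent, because their product changes sign. Let $\hat w$
range over $\C^3$ in \eqref{hadamard}. Multiplying one of the vectors
$\hat a_j$, $\hat b_l$ by a nonzero real number multiplies $F_{A,B}$ and
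all the $F_\sigma$ by that number. Applying one element of $GL_3(\R)$ to
all these vectors and to $\hat w$ also multiplies them by a common
nonzero factor. So neither operation affects the assertion. Choose
linear coordinates whose first member is $\ell'$ and whose third member
is $\ell$, and divide each $\hat a_j$ and each $\hat b_l$ by its third
coordinate. The resulting points of the plane satisfy \eqref{sep}. It
remains to apply the previous case to the normal matrices with these
eigenvalues and with the eigenvectors $(e_j)$, $(f_l)$.
\end{proof}

\begin{corollary}\label{pencil}
Assume \eqref{sep}. As $B$ runs over its unitary orbit, the convex hull
of the characteristic polynomials of $H^{-1}K$ is
\[
  \conv\Bigl\{\prod_{j=1}^n\Bigl(\xi-
  \frac{\Im(a_j-b_{\sigma(j)})}{\Re(a_j-b_{\sigma(j)})}\Bigr):\
  \sigma\in S_n\Bigr\}.
\]
Moreover
\[
  \frac{\det(A-B)}{\det H}\in
  \conv\Bigl\{\prod_{j=1}^n
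  \frac{a_j-b_{\sigma(j)}}{\Re(a_j-b_{\sigma(j)})}:\
  \sigma\in S_n\Bigr\}.
\]
\end{corollary}
\begin{proof}
By \eqref{hull}, $P_{A,B}/\det H$ is a convex combination of the forms
$P_\sigma/P_\sigma(1,0,0)$. Evaluate at $(\xi,-1,0)$ and at $(1,i,0)$.
The listed polynomials are attained by commuting pairs, which gives
equality in the first statement.
\end{proof}

\begin{corollary}\label{line}
Let $A$ and $B$ be normal, with the spectrum of $A$ contained in a line.
Then $P_{A,B}$ is a convex combination of the forms $P_\sigma$. In
particular, let $X$ be a Hermitian matrix with eigenvalues $x_j$, and let
$Y,Z$ be commuting Hermitian matrices with joint eigenvalues
$(y_l,z_l)$. Then there is a probability vector $(m_\sigma)$ such that
\[
  \det(X+Y+\tau Z)=\sum_\sigma m_\sigma
  \prod_{j=1}^n\bigl(x_j+y_{\sigma(j)}+\tau z_{\sigma(j)}\bigr)
  \qquad\text{for all }\tau\in\C .
\]
\end{corollary}
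\begin{proof}
After a change of coordinates $A$ is Hermitian. The assertion passes to
limits, so we may assume that $B_2$ is invertible. Theorem \ref{wedge}
then applies with $\ell=\varepsilon+w_2$, $\ell'=\varepsilon-w_2$ and
$\varepsilon>0$ small. Restrict the resulting identity to the real axis.
By Example \ref{ex}(3) this gives $\sum_\sigma m_\sigma=1$. For the last
statement take $A=X$, $B=-Y-iZ$ and evaluate at $(1,\tau,0)$.
\end{proof}

Let $g(z)=(\alpha z+\beta)/(\gamma z+\delta)$, with
$\alpha\delta-\beta\gamma=1$, be a M\"obius map having no pole on the
spectra. Then
\begin{equation}\label{moebius}
  g(A)-g(B)=(\gamma A+\delta)^{-1}(A-B)(\gamma B+\delta)^{-1}.
\end{equation}
So applying $g$ multiplies $\det(A-B)$ and $\Delta$ by the same nonzero
number. In view of this, the value $\tau=i$ in Corollary \ref{line}
recovers the theorem of \cite{circle}. The value $\tau=0$ recovers that
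of \cite{fiedler}.

\begin{corollary}\label{factor}
Assume that the numbers $\Re a_j$ lie in an interval of length
$\varepsilon$, that the numbers $\Re b_l$ lie in an interval of length
$\varepsilon'$, and that the second interval lies at distance $d>0$ to
the left of the first. Then $\det(A-B)=\lambda z$ with $z\in\Delta$,
$\lambda>0$ and
\[
  |\log\lambda|\leq n\,\varepsilon\varepsilon'/d^{\,2}.
\]
\end{corollary}
\begin{proof}
Let $h_\sigma:=\prod_j\Re(a_j-b_{\sigma(j)})$ and let
$I=[\min h_\sigma,\max h_\sigma]$. Take the weights of Theorem
\ref{main} and set $\lambda:=\sum_\sigma m_\sigma$. Evaluating at
$(1,0,0)$ gives $\det H\in\lambda I$, so $\lambda>0$. Evaluating at
$(1,i,0)$ gives $\det(A-B)\in\lambda\Delta$. By Corollary \ref{line} we
also have $\det H\in I$. Hence
$|\log\lambda|\leq\log(\max h_\sigma/\min h_\sigma)$.

On the product of the two intervals
$0<\partial_s\partial_t\log(s-t)\leq d^{-2}$. Thus $\log(s-t)$ is the
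sum of a function of $s$, a function of $t$ and a term lying between $0$
and $\varepsilon\varepsilon'/d^2$. The contribution of the first two to
$\log h_\sigma$ is the same for all $\sigma$, and the estimate follows.
\end{proof}

\begin{corollary}\label{ray}
Let $A$ and $B$ be any normal matrices with $0\notin\partial\Delta$.
Then $\det(A-B)=\lambda z$ for some $z\in\Delta$ and $\lambda>0$.
\end{corollary}
\begin{proof}
This is clear if $0$ is an interior point of $\Delta$, so let
$0\notin\Delta$. We show that a circle or a line strictly separates the
spectra, by an argument that goes back to Wielandt \cite{wielandt}. Lift
the eigenvalues to $\C\times\R$ by $z\mapsto(z,|z|^2)$. If no such
circle or line exists, the convex hulls of the two lifted spectra meet.
So there are probability vectors $(s_j)$ and $(t_l)$ with
\[
  \sum_js_ja_j=\sum_lt_lb_l,\qquad
  \sum_js_j|a_j|^2=\sum_lt_l|b_l|^2 .
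\]
Together with the normalizations these are five real linear equations,
so we may assume that at most five of the weights are nonzero. If one of
the two vectors has a single nonzero entry, then $a_j=b_l$ for some
$j,l$ by strict convexity of $|z|^2$, contrary to $0\notin\Delta$. So
each vector is supported on a set of $k:=\min(n,3)$ indices.

Let $A_0$ and $B_0$ be the diagonal matrices of order $k$ formed by the
corresponding eigenvalues. Let $x=(\sqrt{s_j})$ and $y=(\sqrt{t_l})$ in
$\C^k$. The pairs $(x,A_0x)$ and $(y,B_0y)$ have the same Gram matrix, so
some $V\in U(k)$ maps the second to the first. Then
$(A_0-VB_0V^*)x=0$. By the Theorem in Order Three, $0$ lies in the
polygon of the pair $A_0$, $B_0$. Multiplying by the product over a
fixed matching of the remaining eigenvalues we get $0\in\Delta$, a
contradiction.

Finally map the separating circle or line to a line by a M\"obius
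transformation. The result follows from \eqref{moebius} and Theorem
\ref{main}, evaluated at $(1,i,0)$. The weights are not all zero,
because $P_{A,B}\neq0$ for spectra separated by a line.
\end{proof}

\end{document}
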